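\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Maximal isotopies with global rotation bounds for area preserving surface homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yan proved that an area preserving surface homeomorphism isotopic to the identity has a torsion-low maximal isotopy. This is a condition on the germs of the isotopy at its fixed points. We add a global bound. On every oriented surface other than the plane and the sphere, there is a torsion-low maximal isotopy along which no periodic orbit turns more than once per iterate around a disk containing fixed points of the isotopy. On the plane and the sphere, this holds for the disks avoiding one and two points respectively. On the torus and the annulus, we also construct a maximal isotopy whose fixed points have linking number in $[-1,1]$ with every periodic orbit in the universal cover. The constant $1$ is optimal in both results.
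\end{abstract}

\smallskip
\noindent\textbf{Keywords.} Surface homeomorphism, Maximal isotopy, Linking number, Local rotation set, Generating function.

\section{Introduction and definitions}

This article is about the speed at which orbits turn around the fixed points of a maximal isotopy. Let $f$ be a homeomorphism of a connected oriented surface $M$ without boundary. An \emph{identity isotopy} of $f$ is a path $I=(f_t)_{t\in[0,1]}$ of homeomorphisms from the identity to $f$, and $\Fix(I)$ is the set of points fixed by every $f_t$. The isotopy is \emph{maximal} if no other fixed point of $f$ has a trajectory that is contractible in $M\setminus\Fix(I)$. Maximal isotopies exist by a theorem of B\'eguin, Crovisier and Le Roux \cite{BCLR}, and they carry the transverse foliations of Le Calvez \cite{LC05}.

A homeomorphism usually has many maximal isotopies, and one would like to choose one that turns as little as possible. For area preserving $f$, Yan \cite[Theorem 1.6]{Yan} found a maximal isotopy that is \emph{torsion-low}. Its local rotation set $\rho_s(I,z)$, in the sense of Le Roux \cite{LR}, meets $[-1,1]$ at every $z\in\Fix(I)$, and is contained in $[-1,1]$ if $z$ is isolated in $\Fix(f)$. For nondegenerate Hamiltonian diffeomorphisms of closed surfaces, Connery-Grigg \cite{CG} later recovered the torsion-low isotopies and their foliations from Floer theory, continuing a program of Humili\`ere, Le Roux and Seyfaddini \cite{HLS}. In both \cite{Yan} and \cite{CG}, the condition on the rotation is local. At a positive distance from $\Fix(I)$, the orbits of a torsion-low maximal isotopy can turn arbitrarily fast (Example \ref{Ex:twist}). Can the isotopy be chosen so that the bound of one turn per iterate holds at all scales? We will show that it can.

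\bigskip

We now give the definitions and the statements. An \emph{area} is a nonatomic Radon measure with full support. A local isotopy $I$ at a fixed point $z$ has \emph{positive}, \emph{negative} or \emph{zero type} if it has a locally transverse foliation for which $z$ is respectively a sink, a source or a saddle. We call $I$ \emph{accumulated} if $z$ is a limit of other fixed points whose trajectories have winding number $0$ around $z$. Let $J$ be the loop of rotations making one positive turn about $z$. Following \cite{Yan}, $I$ is \emph{torsion-low} at $z$ if, for every $k\ge1$, the isotopy $J^kI$ is accumulated or has positive type, and $J^{-k}I$ is accumulated or has negative type.

\begin{definition}
Let $I$ be an identity isotopy of $f$ fixing a closed set $Y$. Let $D\subset M$ be a closed disk whose boundary is disjoint from $Y$ and is not contractible in $M\setminus Y$. We call $D$ \emph{fast} for $(Y,I)$ if there are $w\notin Y$ and integers $p,q$ with $|p|>q\ge1$, such that $f^q(w)=w$ and the trajectory of $w$ along $I^q$ is freely homotopic in $M\setminus Y$ to $(\partial D)^p$.
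\end{definition}

The following is our main result. Its first assertion alone is Yan's theorem.

\begin{theorem}\label{T:main}
Let $f$ be an area preserving homeomorphism of $M$ that is isotopic to the identity. If $M$ is neither a plane nor a sphere, then $f$ has a maximal isotopy $I$ such that
\begin{itemize}
\item[i)] $I$ is torsion-low at every point of $\Fix(I)$;
\item[ii)] no disk is fast for $(\Fix(I),I)$;
\item[iii)] $\rho_s(I,z)\subset[-1,1]$ for all $z$ in a dense subset of $\Fix(I)$, and so for every isolated point of $\Fix(I)$.
\end{itemize}
If $M$ is a plane (resp.\ a sphere), the same holds with ii) restricted to the disks disjoint from a set $P\subset\Fix(I)$ of at most one point (resp.\ two points). On the sphere this restriction is not needed if $f$ has an isolated fixed point of Lefschetz index different from $1$.
\end{theorem}

On some surfaces we can control all periodic orbits of the lift, whatever the shape of their trajectories. Let $(g_t)$ be an identity isotopy of a homeomorphism $g$ of the plane, extended by $g_{t+1}=g_t\circ g$. If $g(x)=x$ and $g^q(w)=w\ne x$, the \emph{linking number} $L(x,w)$ is $1/q$ times the winding number around $0$ of the loop $g_t(w)-g_t(x)$, $t\in[0,q]$.

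\begin{definition}
A fixed point $x$ of $g$ is \emph{slow} if $|L(x,w)|\le1$ for every periodic point $w\neq x$ of $g$.
\end{definition}

\begin{theorem}\label{T:linking}
Let $I_0$ be an identity isotopy of an area preserving homeomorphism $f$ of $M$. Suppose that either
\begin{itemize}
\item[a)] $M$ is a torus or an open annulus, or
\item[b)] $M$ is the interior of a closed disk, the area is finite, and $I_0$ extends to the closed disk with rotation number $0\in\R$ on the boundary.
\end{itemize}
Then $f$ has a maximal isotopy $I$, whose lift to the universal cover is homotopic to that of $I_0$, such that every lift of every point of $\Fix(I)$ is slow. Moreover, $\rho_s(I,z)\subset[-1,1]$ for all $z\in\Fix(I)$. The isotopy is torsion-low, except possibly at isolated fixed points of $f$ with index $\le0$ and local rotation set $\{1\}$ or $\{-1\}$.
\end{theorem}

\begin{corollary}\label{C:local}
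An area preserving homeomorphism of the sphere, the plane, the open annulus or the torus that is isotopic to the identity has a maximal isotopy $I$ with $\rho_s(I,z)\subset[-1,1]$ for every $z\in\Fix(I)$.
\end{corollary}

\begin{remark}
We know of no earlier global bound of this kind, even for nondegenerate Hamiltonian diffeomorphisms. The constant $1$ cannot be lowered, and the exceptional point is necessary on the plane (Section \ref{S:examples}). We do not know whether $P$ can always be dropped on the sphere. For Theorem \ref{T:linking}, we do not know whether it holds on the other surfaces, or whether its last exception can be removed.
\end{remark}

The proof of Theorem \ref{T:linking} uses the gradient flow of Chaperon's discrete action \cite{Ch}. Le Calvez \cite{LC99,LC16} showed that linking numbers are monotone along this flow, and used this to build surfaces of mutually unlinked orbits. Our new step is to define such a surface by boundary conditions placed far away in the directions of winding number $1$ and $-1$. This bounds its linking numbers with any given finite set of periodic orbits. In the proof of Theorem \ref{T:main} we borrow two ideas from \cite{Yan}. One is to add fixed points one at a time and apply Zorn's lemma. The other is to change the isotopy by a full turn and follow the leaves of the new foliation to an extremal singularity.

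\bigskip

The article is organized as follows. Section \ref{S:pre} collects the known results that we use. Section \ref{S:local} describes the local dynamics at a slow fixed point. We prove Theorem \ref{T:linking} in Section \ref{S:linking}, and Theorem \ref{T:main} and Corollary \ref{C:local} in Section \ref{S:main}. Section \ref{S:examples} contains examples. The argument with generating functions is in Appendix \ref{S:appendix}.

\section{Preliminaries}\label{S:pre}

\subsection{Unlinked sets and extensions}

A subset of $\Fix(f)$ is \emph{unlinked} if some identity isotopy of $f$ fixes it pointwise. We consider couples $(Y,I)$ with $Y\subset\Fix(I)$ closed. A couple $(Y',I')$ is an \emph{extension} of $(Y,I)$ if $Y\subset Y'$ and the two trajectories of every point of $M\setminus Y$ are homotopic in $M\setminus Y$. The first three facts below are from \cite{BCLR}; see also \cite[Section 2.1]{Yan}.
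\begin{itemize}
\item[(U1)] If all finite subsets of a set are unlinked, then its closure is unlinked.
\item[(U2)] If $z\in\Fix(f)\setminus Y$ has a contractible trajectory in $M\setminus Y$, then $(Y,I)$ has an extension $(Y\cup\{z\},I')$.
\item[(U3)] A totally ordered family $(Y_\alpha,I_\alpha)$ has a common extension $(\overline{\bigcup Y_\alpha},I_\infty)$.
\item[(U4)] An extension does not change the local homotopy class of the isotopy at $y\in Y$, unless $M$ is a sphere and $Y=\{y\}$.
\end{itemize}
For (U4), note that the two local isotopies differ by some $J^k$. If $y$ is not isolated in $Y$, the nearby points of $Y$ show that $k=0$. Otherwise $k=0$ because a small loop around $y$ has infinite order in $\pi_1(M\setminus Y)$.

A finite set $X\subset\Fix(f)$ is \emph{$I$-trivial} if its braid $t\mapsto(f_t(x))_{x\in X}$ is contractible in the configuration space of $M$. Since evaluation on $X$ is a fibration, this means that $I$ is homotopic to an isotopy fixing $X$.

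\subsection{Rotation types and the local rotation set}

Let $I$ be a local isotopy of an area preserving homeomorphism at $z$. We use the following results of Le Calvez, Le Roux and Yan. They can be found in \cite{Yan}, in Propositions 1.1 and 1.2, Remark 1.4, and Sections 2.2--2.4 and 3.
\begin{itemize}
\item[(R1)] Exactly one of four cases occurs: $I$ is accumulated, or has positive, negative or zero type.
\item[(R2)] The set $\rho_s(I,z)\subset[-\infty,\infty]$ is nonempty, and $\rho_s(J^pI^q,z)=q\rho_s(I,z)+p$. It contains every limit of winding numbers around $z$ of fixed points tending to $z$.
\item[(R3)] Positive type implies $\rho_s(I,z)\subset[0,\infty]$, and $\rho_s(I,z)\subset(0,\infty]$ implies positive type. The symmetric statements hold for negative type.
\item[(R4)] If $I$ has zero type, then $z$ is an isolated fixed point of index $\le0$, $I$ is torsion-low, and $\rho_s(I,z)=\{0\}$. Moreover, $z$ can be blown up to a circle to which the homeomorphism extends, and the rotation number of $I$ on this circle is $0$. Every isolated fixed point of index $\neq1$ has a local isotopy of zero type.
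\item[(R5)] If $I$ is accumulated, then $J^{-1}I$, $I$ and $JI$ are torsion-low.
\end{itemize}

\subsection{Linking numbers and transverse foliations}\label{S:pre-link}

Let $I=(g_t)$ be an identity isotopy of a homeomorphism $g$ of the plane. For $x\in\Fix(g)$, the isotopy $I_x=(g_t-g_t(x)+x)$ is homotopic to $I$ and fixes $x$. The function $L(\cdot,w)$ is locally constant on $\Fix(g)\setminus\{w\}$, and $L$ is symmetric and integer valued on pairs of fixed points. Every identity isotopy of $g$ is homotopic to some $J^kI$, whose linking numbers are $L+k$. The inclusion of an open disk in the plane induces homotopy equivalences of configuration spaces. So linking numbers and braids can be computed in any open disk containing the trajectories.

Suppose that $I$ is lifted from a surface that is not simply connected, and let $T\ne\mathrm{Id}$ be a covering transformation. Then
\begin{equation}\label{E:deck}
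L(x,Tx)=0\quad\text{for all }x\in\Fix(g),
\end{equation}
because $I$ is homotopic to an isotopy fixing all translates of $x$. Consequently, two lifted isotopies ending at the same map $g$ are homotopic if $g$ has a fixed point.

By \cite{LC05}, a maximal isotopy has a \emph{transverse foliation}. This is an oriented foliation with singular set $\Fix(I)$ such that every other trajectory is homotopic, in the complement of $\Fix(I)$, to a path crossing the leaves from left to right. Suppose that the map preserves an area. Then an isolated singularity is a sink, a source or a saddle according to the type of $I$, and every saddle is the end point of some leaf \cite[Remarks 2.6, 2.7, 2.10]{Yan}. The next lemma is standard.

\begin{lemma}\label{L:foliation}
Consider a transverse foliation of a maximal isotopy of an area preserving homeomorphism $g$ of the plane or the sphere.
\begin{itemize}
\item[i)] There is no cycle, that is, no coherently oriented simple closed curve made of finitely many leaves and singularities.
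\item[ii)] If a backward half-leaf is relatively compact, and all singularities in its limit set are isolated singularities, then it converges to a singularity.
\item[iii)] In the plane, the winding number of a transverse loop around a point does not decrease when the point moves forward along a leaf.
\end{itemize}
\end{lemma}

\begin{proof}
Transverse paths cross a cycle in one direction only. So $g$ or $g^{-1}$ would send a compact disk bounded by the cycle strictly into itself, which contradicts the preservation of area. Assertion ii) follows from i) and the Poincar\'e--Bendixson theorem. For iii), the leaves cross the loop from its right to its left.
\end{proof}

\subsection{Areas and truncation}

On a compact connected surface, consider two areas with the same total mass that vanish on the boundary. By the Oxtoby--Ulam theorem \cite{OU,Fa}, they differ by a homeomorphism isotopic to the identity relative to the boundary. By the noncompact version \cite{BE}, every area on $M$ comes from an area form for some smooth structure. On a closed surface, a homeomorphism preserving an area form is a uniform limit of diffeomorphisms preserving it (Oh, Sikorav; see \cite{Mu}).

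\begin{lemma}\label{L:cut}
Let $(f_t)$ be an identity isotopy of an area preserving homeomorphism of the open annulus (resp.\ the plane), and let $C$ be compact. There is a compact essential annulus (resp.\ a closed disk) $C'$, containing every $f_t(C)$ in its interior, with the following property. Let $S$ be the torus obtained by gluing the boundary circles of $C'$ (resp.\ the sphere obtained by collapsing $\partial C'$ to a point $\infty$). Then $S$ has an identity isotopy $(f'_t)$, fixing $\infty$ in the second case, such that $f'_1$ preserves the area and $f'_t=f_t$ on $C$.
\end{lemma}

\begin{proof}
Let $\mu$ be the area. Enlarge $C$ to an essential annulus (resp.\ a disk) with null boundary. By the isotopy extension theorem \cite{EK}, $(f_t|_C)$ extends to an isotopy $(k_t)$ supported in the interior of some $C'$ with null boundary. Let $Q$ be the annulus $\overline{S\setminus C}$ (resp.\ $\overline{C'\setminus C}$). The areas $\mu$ and $k_1^*\mu$ give $Q$ the same mass. So there is an identity isotopy $(\psi_t)$ of $Q$ relative to its boundary with $(\psi_1)_*\mu=k_1^*\mu$. Extend it by the identity and put $f'_t=k_t\circ\psi_t$.
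\end{proof}

\section{The local dynamics at a slow fixed point}\label{S:local}

Let $I$ be an identity isotopy of an area preserving homeomorphism $g$ of the plane. We call $x$ \emph{overturned} if it is an isolated fixed point of $g$ at which $J^{-1}I_x$ has positive type or $JI_x$ has negative type. The slow fixed points form a closed set, and so do the slow fixed points that are not overturned.

\begin{lemma}\label{L:local}
Let $x$ be a slow fixed point, and suppose that $g$ has another periodic point. Then $\rho_s(I_x,x)\subset[-1,1]$. If $I_x$ is not torsion-low at $x$, then $x$ is isolated in $\Fix(g)$ and $\rho_s(I_x,x)=\{\varepsilon\}$ with $\varepsilon=\pm1$. In that case, either $x$ is overturned or $J^{-\varepsilon}I_x$ has zero type.
\end{lemma}

\begin{proof}
Let $p>q\ge1$. Along the isotopy $J^{-p}I_x^q$, every periodic point other than $x$ winds negatively around $x$. So this isotopy is maximal and fixes only $x$, and a transverse foliation has a transverse loop with negative winding number around $x$. Suppose that a leaf ends at $x$. By Lemma \ref{L:foliation} iii) it is bounded, by ii) it starts at $x$, and this contradicts i). Thus $x$ is a source, and (R2), (R3) give $\rho_s(I_x,x)\subset[-\infty,p/q]$. We let $p/q$ tend to $1$. The lower bound is symmetric.

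Suppose that $I_x$ is not torsion-low. By (R1), up to reversing the orientation, $J^{-k}I_x$ has positive or zero type for some $k\ge1$. Then $\rho_s(I_x,x)\subset[k,\infty]$, so $k=1$ and $\rho_s(I_x,x)=\{1\}$. If $x$ were not isolated, the fixed points near $x$ would wind once around it by (R2). Then $J^{-1}I_x$ would be accumulated, contrary to (R1).
\end{proof}

\section{The existence of a maximal isotopy with slow fixed points}\label{S:linking}

\subsection{The torus and the annulus}

Let $M$ be a torus or an open annulus, with universal cover $\pi:\R^2\to M$. Let $I$ be an identity isotopy of an area preserving homeomorphism $f$, and let $g$ be the time-one map of its lift. For $z\in\Fix(g)$, put
\[K_z=\{z\}\cup\{x\in\Fix(g)\setminus\{z\}: L(x,z)\ne0\}.\]
This set is closed, and it is also bounded. Indeed, we may suppose that $I$ fixes $\pi(z)$. Take a straight line through $z$ that projects to a closed curve. The trajectories meeting this line have uniformly bounded diameter, and the trajectory of any $x\in K_z\setminus\{z\}$ meets it on both sides of $z$.

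A \emph{screen} for $Z\subset\Fix(g)$ is a family of points $x_z\in K_z$, $z\in Z$, such that the projection of every finite subfamily is an $I$-trivial set. Repetitions are allowed.

\begin{proposition}\label{P:screen}
There is a screen for $\Fix(g)$ whose points are slow and not overturned.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:linking} in case a)]
Apply the proposition to $I_0$. If $\Fix(g)=\emptyset$, then $I_0$ is maximal. Otherwise, let $X$ be the closure of the projection of the screen. The lifts of its points are slow and not overturned. By (U1), some identity isotopy $I$ fixes $X$. Its lift ends at $g$, and so is homotopic to the lift of $I_0$.

A fixed point outside $X$ with a contractible trajectory in $M\setminus X$ would lift to a point $z\in\Fix(g)$ with $z\neq x_z$ and $L(x_z,z)=0$. This is impossible, so $X=\Fix(I)$ and $I$ is maximal. The local assertions follow from Lemma \ref{L:local} and (R4), since every translate of a fixed point of $g$ is fixed.
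\end{proof}

\begin{proof}[Proof of Proposition \ref{P:screen}]
We work in the compact space $\prod_{z\in\Fix(g)}K_z$. For finite $Z$, being a screen for $Z$ is a closed condition, because the braid of distinct fixed points is locally constant up to homotopy. For a periodic point $w$, the condition ``$x_z=w$ or $|L(x_z,w)|\le1$'' is closed. So is the condition that $x_z$ differs from a given isolated fixed point. It is therefore enough to prove the following statement.

\smallskip
\noindent$(*)$ \emph{Let $Z$, $W$, $O$ be finite sets of fixed, periodic and overturned points of $g$ respectively. There is a screen for $Z$ with $x_z\notin O$ and $|L(x_z,w)|\le1$ for all $z\in Z$ and $w\in W\setminus\{x_z\}$.}

\smallskip
\emph{Step 1: $M$ is a torus and $O=\emptyset$.} After a conjugacy, the area is a multiple of Lebesgue measure. If $f$ is a smooth diffeomorphism, $(*)$ is Proposition \ref{P:smooth}. In general, approximate $f$ uniformly by area preserving diffeomorphisms $f_n$. After small local corrections, $f_n=f$ on the orbits of $\pi(Z\cup W)$. The homeomorphism group is locally contractible \cite{EK}, so the $f_n$ have identity isotopies converging uniformly to $I$.

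Let $(x_z^n)$ be the screens obtained for $f_n$. The lifted trajectories have uniformly bounded diameter, so a subsequence converges to a family $(x_z)$ of fixed points of $g$. Linking numbers and braids of distinct points are stable under uniform convergence of trajectories. Hence $(x_z)$ satisfies $(*)$. By compactness, we conclude that on the torus there is always a screen made of slow points.

\smallskip
\emph{Step 2: $M$ is a torus.} We modify $f$ near $\pi(O)$ so that no fixed point there is slow. Let $x\in O$, and suppose for instance that $J^{-1}I_x$ has positive type. A locally transverse radial foliation gives a continuous angular coordinate $\vartheta\in\R/\Z$ on a punctured neighborhood of $x$. Near $x$, the variation of $\vartheta$ along every trajectory of $I_x$ is greater than $1$.

Take a small circle around $x$ parametrized by $\vartheta$. In a neighborhood of it, the variation exceeds $1+2\delta$ for some $\delta>0$. Approximate the parametrized circle by a smooth embedded circle $c$. A thin annulus around $c$ then has coordinates $(t,r)$ in which the area is $dt\,dr$, $c=\{r=0\}$ and $|\vartheta-t|<\delta$. Consider the isotopy
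\[\tau_s(t,r)=(t+s\beta(r),r),\qquad s\in[0,1],\]
where $\beta\ge0$ has compact support. Along it, $\vartheta$ decreases by less than $2\delta$. Follow $I$ by the projection of this isotopy. Every new fixed point $y$ in the thin annulus satisfies $L(x,y)>1$. Since $g$ preserves the area, $g(c)$ meets $c$, so we can choose $\beta(0)$ to create such a point. Then neither $x$ nor any of these new fixed points is slow.

Do this at each point of $\pi(O)$, with disjoint supports that avoid $\Fix(f)$ and the orbits of $\pi(W)$. Step 1 gives a screen for $Z$ whose points are slow for the modified map. They are fixed points of $g$ outside $O$. Their braid and their linking numbers with $Z\cup W$ are not affected by the modification. This proves $(*)$.

\smallskip
\emph{Step 3: $M$ is an annulus.} Let $C_0$ be a compact essential annulus containing the trajectories of $\pi(Z)$. Let $C$ be a compact essential annulus whose interior contains $\bigcup_tf_t^{-1}(C_0)$ and the orbits of $\pi(W\cup O)$. Lemma \ref{L:cut} gives an isotopy of a torus, whose universal cover contains the strip $\pi^{-1}(C')$. Apply Step 2 to it.

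A fixed point outside $\pi^{-1}(C)$ has a trajectory that avoids the strip $\pi^{-1}(C_0)$, so its linking numbers with $Z$ vanish. Hence the screen lies in $\pi^{-1}(C)$, where the two isotopies agree. Its braid is contractible in the torus, and hence in the annular cover containing $C'$. The inclusion of $\mathrm{Int}(C')$ in that cover is isotopic through embeddings to a homeomorphism. So the braid is contractible in $\mathrm{Int}(C')$, and therefore in $M$.
\end{proof}

\subsection{Annular isotopies of the plane}

The following definition lets us apply Proposition \ref{P:screen} to other surfaces.

\begin{definition}
An identity isotopy $I$ of a homeomorphism $g$ of a plane $\Omega$ is \emph{annular} if $\Omega$ embeds as an open subset of the universal cover $\widetilde A$ of an open annulus $A$ in the following way. There is an identity isotopy of an area preserving homeomorphism of $A$ whose lift $\widehat I$ preserves $\Omega$, such that
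\begin{itemize}
\item[-] $\widehat I|_\Omega$ is an identity isotopy of $g$ homotopic to $I$;
\item[-] for $\widehat I$, one has $L(x,w)=0$ whenever exactly one of $x,w$ lies in $\Omega$.
\end{itemize}
\end{definition}

A fixed point in $\Omega$ is then slow in $\Omega$ if and only if it is slow in $\widetilde A$. Its translates in $\widetilde A$ are fixed, so the conclusions of Lemma \ref{L:local} hold for every slow fixed point of an annular isotopy.

\begin{lemma}\label{L:annular}
For area preserving homeomorphisms, the following identity isotopies are annular:
\begin{itemize}
\item[i)] the lift to the universal cover of an isotopy $I$ of a connected surface $N$ that is not simply connected;
\item[ii)] the restriction of such an $I$ to a simply connected component $U$ of $N\setminus Y$, where $Y\subset\Fix(I)$ is closed;
\item[iii)] an isotopy as in case b) of Theorem \ref{T:linking};
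\item[iv)] the restriction to $S^2\setminus\{x\}$ of an isotopy of the sphere that fixes $x$ and has zero type there.
\end{itemize}
\end{lemma}

\begin{proof}
For i), take for $A$ the quotient by a nontrivial covering transformation, and $\Omega=\widetilde A$.

For ii), lift $I$ to the same annulus $A$. Choose a lift $U'\subset A$ of $U$. Its boundary is fixed, so we can replace the isotopy by the identity outside $U'$. Let $\Omega\subset\widetilde A$ be a lift of $U'$. Every closed trajectory is constant or is contractible in a lift of $U'$. This gives the condition on $L$.

For iii), the map has a fixed point $a$ on the boundary whose trajectory is contractible in the boundary. By Brouwer's theorem and recurrence, it also has an interior fixed point $b$. After a homotopy, the isotopy fixes $a$ and $b$. Double the disk, the area and the isotopy along the boundary. Let $A$ be the resulting sphere without $a$ and the mirror image of $b$, and let $\Omega$ be a lift of the original open disk. A closed trajectory in $\Omega$ is contractible in $\Omega$. A closed trajectory outside $\Omega$ has winding number $0$ around the points of $\Omega$, because $\Omega$ is connected and unbounded. This gives the condition on $L$.

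Finally, iv) follows from iii) and the blow-up in (R4).
\end{proof}

The next proposition, with Lemma \ref{L:local}, proves Theorem \ref{T:linking} in case b).

\begin{proposition}\label{P:planar}
An annular isotopy $I$ is homotopic to a maximal isotopy of $\Omega$ whose fixed points are slow and not overturned.
\end{proposition}

\begin{proof}
Take the screen in $\widetilde A$ given by Proposition \ref{P:screen}. If $z\in\Omega$, then $K_z\subset\Omega$. Let $X$ be the closure in $\Omega$ of the points $x_z$ with $z\in\Omega$. The braid of finitely many of these points is contractible in $\widetilde A$, and hence in $\Omega$. By (U1), some identity isotopy $I'$ of $g$ fixes $X$. If $\#X\ge2$, two points of $X$ have linking number $0$ for both $I$ and $I'$, so these isotopies are homotopic. If $X=\{x\}$ we take $I'=I_x$, and if $X=\emptyset$ we take $I'=I$. Every fixed point $z\notin X$ satisfies $L(x_z,z)\ne0$, so $X=\Fix(I')$ and $I'$ is maximal.
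\end{proof}

\section{The existence of a torsion-low maximal isotopy without fast disks}\label{S:main}

Theorem \ref{T:main} follows from Zorn's lemma and three propositions. We first deduce the theorem and then prove the propositions in turn. We say that $I$ is \emph{controlled} at $z\in\Fix(I)$ if it is torsion-low at $z$ and $\rho_s(I,z)\subset[-1,1]$.

\begin{proposition}\label{P:point}
Let $I$ be an annular isotopy of a homeomorphism that has a fixed point. Then there is a slow fixed point $z$ at which $I_z$ is controlled.
\end{proposition}

\begin{proposition}\label{P:step}
Let $(Y,I)$ be a couple such that $M\setminus P$ is not simply connected for some finite set $P\subset Y$. Suppose that a fixed point outside $Y$ has a contractible trajectory in $M\setminus Y$. Then there is an extension $(Y\cup\{z\},I')$, with $z\notin Y$, that is controlled at $z$ and has no fast disk disjoint from $Y$.
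\end{proposition}

\begin{proposition}\label{P:start}
Suppose that $M$ is a plane and $f$ has a fixed point (resp.\ that $M$ is a sphere). There is a couple $(P,I)$ with $\#P=1$ (resp.\ $\#P=2$) that is controlled at each point of $P$. If $M$ is a sphere and $f$ has an isolated fixed point of index $\ne1$, the couple can be chosen without fast disks.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:main}]
We may suppose that $f$ has a fixed point. If $M$ is a plane or a sphere, let $(P,I_0)$ be given by Proposition \ref{P:start}. Otherwise, let $P=\emptyset$ and let $I_0$ be any identity isotopy. Let $\mathcal S$ be the set of extensions $(Y,I)$ of $(P,I_0)$ that are torsion-low on $Y$, are controlled on a dense subset of $Y$, and have no fast disk disjoint from $P$. It contains $(P,I_0)$.

We make one observation. Let $(Y',I')$ be an extension of $(Y,I)$, with $P\subset Y$. If a disk disjoint from $P$ is fast for $(Y',I')$ and meets $Y$, then it is fast for $(Y,I)$. Indeed, its boundary is not contractible in $M\setminus Y$, and the homotopy in the definition takes place in $M\setminus Y'\subset M\setminus Y$.

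Consider a chain in $\mathcal S$ and its upper bound $(Y_\infty,I_\infty)$ from (U3). A point of $Y_\infty$ lies in some $Y_\alpha$ or is not isolated in $Y_\infty$. So the local conditions hold by (U4) and (R5). A fast disk contains a point of $Y_\infty$ in its interior, and hence meets some $Y_\alpha$. By the observation, it cannot be disjoint from $P$. Thus the upper bound lies in $\mathcal S$, and $\mathcal S$ has a maximal element $(X,I)$.

Suppose that a fixed point outside $X$ has a contractible trajectory in $M\setminus X$. Proposition \ref{P:step} gives a strict extension, which lies in $\mathcal S$ by (U4) and the observation. This is a contradiction. So $X=\Fix(I)$ and $I$ is maximal.

Finally, suppose that $M$ is a sphere and $(P,I_0)$ has no fast disk, and let $D$ be fast for $(X,I)$. The complementary disk is also fast, so both disks meet $P$. Then $D$ is fast for $(P,I_0)$, a contradiction.
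\end{proof}

\begin{proof}[Proof of Corollary \ref{C:local}]
The torus and the annulus are covered by Theorem \ref{T:linking}, and the case without fixed points is trivial. Otherwise, take $(P,I_0)$ from Proposition \ref{P:start} and apply Theorem \ref{T:linking} to the annulus $M\setminus P$. The resulting isotopy extends to $M$ and is an extension of $(P,I_0)$. At the points of $P$ we use (U4).
\end{proof}

We first give the idea of the proof of Proposition \ref{P:point}. Proposition \ref{P:planar} provides slow points, but they might all be saddle points with rotation number $\pm1$. In that case one of them, $x$, has linking numbers of a single sign. We then send $x$ to infinity, subtract one turn from the isotopy, and apply Proposition \ref{P:planar} again.

\begin{proof}[Proof of Proposition \ref{P:point}]
By Lemma \ref{L:local}, it is enough to find a slow fixed point that is torsion-low.

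\smallskip
\emph{Step 1.} Take the maximal isotopy of Proposition \ref{P:planar}. Its fixed point set $X$ is nonempty, and we may suppose that it is torsion-low at no point of $X$. By Lemma \ref{L:local} and (R3), every point of $X$ is an isolated fixed point, and is a sink or a source of a transverse foliation. Up to reversing the orientation, there is a sink $x$. The isotopy $J^{-1}I_x$ has zero type at $x$.

Suppose that all leaves ending at $x$ are relatively compact in $\Omega$. By Lemma \ref{L:foliation} ii), each starts at a source. These leaves form a circle, on which the source is locally constant. So the leaves and their two end points form a sphere in $\Omega$, which is impossible. Hence some leaf ending at $x$ leaves every compact set. Lemma \ref{L:foliation} iii) gives $L(x,w)\ge0$ for periodic $w\notin X$, and $L(x,w)=0$ for $w\in X\setminus\{x\}$.

From now on we work in $\widetilde A$, and write $I=(g_t)$ for $\widehat I$ and $g=g_1$. We have shown that
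\begin{equation}\label{E:sign}
0\le L(x,w)\le1\quad\text{for every periodic point }w\ne x.
\end{equation}
Let $x'\neq x$ be a translate of $x$. By \eqref{E:deck}, we may suppose that $I$ fixes $x$ and $x'$. Choose an arc $\sigma$ joining them, and let $C$ be the compact set $\bigcup_{t\in[0,1]}g_t^{-1}(\sigma)$.

\smallskip
\emph{Step 2.} Let $B$ be a closed disk containing $C$ in its interior. We claim that there is a fixed point $z\in C\setminus\{x\}$ such that $I_z$ is torsion-low at $z$, $L(z,x)=1$, and $|L(z,w)|\le1$ for every periodic point $w\ne z$ whose orbit lies in $B$.

Lemma \ref{L:cut} gives an isotopy $I'$ of a sphere $S$ that fixes $\infty$ and agrees with $I$ on $B$. Let $L'$ denote its linking numbers in $S\setminus\{\infty\}\simeq\mathbb C$, and let $J$ be the loop of rotations about $x$. By Lemma \ref{L:annular} iv), the restriction of $J^{-1}I'$ to the plane $S\setminus\{x\}$ is annular. Let $L^*$ denote its linking numbers. The identity
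\[\frac1{w-x}-\frac1{z-x}=\frac{z-w}{(w-x)(z-x)}\]
gives, for $z,w\notin\{x,\infty\}$,
\begin{equation}\label{E:invert}
L^*(z,w)=L'(z,w)-L'(x,w)-L'(z,x)+1,\qquad L^*(z,\infty)=1-L'(z,x).
\end{equation}
Let $I^*$ be the maximal isotopy of $S\setminus\{x\}$ given by Proposition \ref{P:planar}, and let $X^*=\Fix(I^*)$. We view a transverse foliation of $I^*$ as a foliation of $S$ with singular set $X^*\cup\{x\}$. The point $x$ is a saddle. Put
\[R=\{z\in X^*: L^*(z,w)\le0\text{ for every periodic point }w\in S\setminus\{x,z\}\}.\]
This set is compact, since $x$ is an isolated fixed point. Winding numbers in $S\setminus\{x\}$ vanish near $x$. So by Lemma \ref{L:foliation} iii), if a leaf ends at a point of $R\cup\{x\}$, then every singularity in its backward limit set lies in $R\cup\{x\}$.

It follows that some $z\in R$ is a source or is not isolated in $X^*$. Otherwise, $R\cup\{x\}$ would be a finite set of sinks and saddles. By Lemma \ref{L:foliation} ii), each of its points would be the end of a leaf starting in $R\cup\{x\}$, and there would be a cycle.

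Since $L^*(x',\infty)=1$, the point $z$ is neither $x'$ nor $\infty$. The inequality $L^*(z,x')\le0$ gives $L'(z,x')<L'(z,x)$. So the trajectory of $z$ along $I'$ meets $\sigma$. Hence $z\in C$, and $z$ is fixed by $g$. The inequality $L^*(z,\infty)\le0$ gives $L(z,x)\ge1$, so $L(z,x)=1$ by \eqref{E:sign}. Recall that $z$ is slow for $L^*$. For a periodic point $w\ne x,z$ whose orbit lies in $B$, we obtain
\[L(z,w)=L^*(z,w)+L(x,w)\in[-1,0]+[0,1]=[-1,1].\]

Applied to the trajectories of points $w$ close to $z$, the computation giving \eqref{E:invert} shows that $I^*$ is locally homotopic at $z$ to $J^{-1}I_z$. If $z$ is not isolated in $X^*$, then $I_z$ is torsion-low by (R5). If $z$ is a source, then $J^{-1}I_z$ has negative type, and $\rho_s(J^{-1}I_z,z)\subset[-1,0]$ by (R3) and Lemma \ref{L:local} applied to $I^*$. By (R2) and (R3), $I_z$ is again torsion-low. The claim is proved.

\smallskip
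\emph{Step 3.} Apply Step 2 to an exhausting sequence of disks. We get points $z_n\in C$, and may suppose that they converge to a fixed point $z$. This point is slow. It differs from the isolated fixed point $x$, so $L(z,x)=1$ and $z\in\Omega$. If $I_z$ were not torsion-low, $z$ would be an isolated fixed point by Lemma \ref{L:local}. Then $z=z_n$ for large $n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:step}]
Let $N$ be the component of $M\setminus Y$ containing the given fixed point. By Lemma \ref{L:annular} i), or ii) applied in $M\setminus P$, the lift of $I|_N$ to the universal cover $\widetilde N$ is annular. Its time-one map $g$ has a fixed point. Let $\widetilde z$ be given by Proposition \ref{P:point}, and let $z$ be its projection. By (U2), there is an extension $(Y\cup\{z\},I')$.

The lifts of $I|_N$ and $I'|_N$ are homotopic. If $N$ is not simply connected, this was noted in Section \ref{S:pre-link}. If $N$ is simply connected, we use the same fact in the universal cover of $M\setminus P$, in which $N$ embeds. So $I'$ is controlled at $z$, and $\widetilde z$ is slow for the lift of $I'|_N$.

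Suppose that $D$ is fast for $(Y\cup\{z\},I')$ and disjoint from $Y$, with data $w,p,q$. Then $z\in D\subset N$. Lift $D$ to a disk containing $\widetilde z$, and lift the homotopy from $(\partial D)^p$ to the trajectory of $w$. We get a fixed point $\widetilde w$ of $g^q$ with $|L(\widetilde z,\widetilde w)|=|p|/q>1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:start}]
Suppose that $f$ has exactly one fixed point on the plane, or exactly two on the sphere, where it always has at least two. Then the first assertion is contained in \cite[Theorem 1.6 and Proposition 1.5]{Yan}.

In the plane, any two fixed points $a,b$ are unlinked. Apply Proposition \ref{P:step} to $Y=\{a\}$ and an isotopy fixing both. We get a point $b'$ and take $P=\{b'\}$. On the sphere, any three fixed points $a,b,c$ are unlinked. Proposition \ref{P:step} with $Y=\{a,b\}$ gives an isotopy fixing $a,b,c'$ that is controlled at $c'$. Applying it again with $Y=\{b,c'\}$ gives an isotopy controlled at a new point $a'$, and still at $c'$ by (U4). We take $P=\{a',c'\}$.

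Now let $y$ be an isolated fixed point of index $\ne1$ on the sphere. By (R4), there is an isotopy $I$ that fixes $y$ and has zero type there, and it is controlled at $y$. Its restriction to $S^2\setminus\{y\}$ is annular. Let $z$ be given by Proposition \ref{P:point}. The couple $(\{y,z\},I_z)$ is controlled at both points, and has no fast disk because $z$ is slow.
\end{proof}

\section{Examples}\label{S:examples}

\begin{example}\label{Ex:twist}(Torsion-low isotopies can have fast disks, and the constant $1$ is optimal)

Embed the unit disk $\mathbb D$ in a closed surface of genus at least $2$. Let $f_t(z)=ze^{2\pi it\alpha(|z|)}$ on $\mathbb D$, and let $f_t$ be the identity elsewhere. Here $\alpha$ is smooth, equals $1/2$ near $0$, is positive on $[0,1)$, vanishes on $[1,\infty)$, and has maximum $n\ge2$. This isotopy fixes $0$ and the complement of $\mathbb D$. It is maximal and satisfies i) and iii) of Theorem \ref{T:main}. However, some fixed points turn $\lfloor n\rfloor$ times around a small disk centered at $0$.

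Two distinct fixed points $z,w\in\mathbb D$ have linking number $\alpha(\max(|z|,|w|))\ge1$. So every maximal isotopy of $f$ fixes the complement of $\mathbb D$ and exactly one point of $\mathbb D$. The other fixed points in $\mathbb D$ turn at least once around this point. Hence the condition $|p|>q$ cannot be replaced by $|p|\ge q$ in Theorem \ref{T:main}. The same twist on the torus, the annulus or the disk shows that the bound in Theorem \ref{T:linking} is attained.
\end{example}

\begin{example}(The exceptional point is necessary on the plane)

Let $f(z)=ze^{2\pi i|z|}$ on $\mathbb C$. For every identity isotopy $I$, there is $k\in\Z$ such that $L(z,w)=\max(|z|,|w|)+k$. If $I$ is maximal, then $\Fix(I)$ is nonempty, and it is bounded because $L$ vanishes on its pairs. Every large round disk is then fast.
\end{example}

\appendix

\section{Construction of a screen from generating functions}\label{S:appendix}

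We keep the notation of Section \ref{S:linking} and prove the result used there in Step 1.

\begin{proposition}\label{P:smooth}
Let $I$ be an identity isotopy of a smooth diffeomorphism $f$ of $\R^2/\Z^2$ preserving Lebesgue measure. Let $Z$ and $W$ be finite sets of fixed and periodic points of the lift $g$ respectively. There is a screen for $Z$ such that $|L(x_z,w)|\le1$ for all $z\in Z$ and $w\in W\setminus\{x_z\}$.
\end{proposition}

We first recall the setting of \cite{Ch,LC16}. Every loop of homeomorphisms of the torus based at the identity is homotopic to a loop of translations \cite{Ha}. So two identity isotopies whose lifts end at $g$ are homotopic, and by Moser's theorem one of them is smooth and area preserving. Cutting it into short pieces, we write $g=h_{m-1}\circ\dots\circ h_0$ with $m\ge4$ even. Each $h_i$ preserves the area, commutes with $\Z^2$, and is $C^1$ close to the identity. It has a generating function $S_i$, with periodic gradient and $\partial^2_{12}S_i<1$:
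\[h_i(\xi,\eta)=(\xi',\eta')\iff \xi'-\xi=\partial_2S_i(\xi',\eta),\quad \eta'-\eta=-\partial_1S_i(\xi',\eta).\]
Let $E$ be the space of sequences $u=(\xi_i,\eta_i)_{i\in\Z/m\Z}$, and put
\[\Phi(u)=\sum_i\bigl(\eta_i(\xi_i-\xi_{i+1})+S_i(\xi_{i+1},\eta_i)\bigr).\]
The equation $\dot u=-\nabla\Phi(u)$ reads
\begin{equation}\label{E:flow}
\dot\xi_i=\eta_{i-1}-\eta_i-\partial_1S_{i-1}(\xi_i,\eta_{i-1}),\qquad
\dot\eta_i=\xi_{i+1}-\xi_i-\partial_2S_i(\xi_{i+1},\eta_i).
\end{equation}
This vector field is the sum of a symmetric linear map $\Delta$ and a bounded field. It is invariant under the diagonal action of $\Z^2$. Its zeros are the sequences $\bar z=(z,h_0(z),h_1h_0(z),\dots)$ with $z\in\Fix(g)$.

Let $\gamma_u$ be the polygonal loop through $(\xi_0,\eta_0),(\xi_1,\eta_0),(\xi_1,\eta_1),\dots$, each side being traversed in time $1/2m$. It depends linearly on $u$. Moving first horizontally and then vertically defines an identity isotopy of each $h_i$. So we may suppose that $\gamma_{\bar z}$ is the trajectory of $z$ along the lift of $I$.

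Call $v\in E$ \emph{regular} if $\gamma_v$ avoids $0$, and let $\lambda(v)$ then be its winding number. For any $v\ne0$, let $\lambda^+(v)$ and $\lambda^-(v)$ be the upper and lower limits of $\lambda$ at $v$.

The same definitions apply to $g^q$, with sequences of length $qm$. The $q$-fold repetition $u^{(q)}$ of a solution is again a solution. A fixed point $w$ of $g^q$ gives a constant solution $\bar w$, and $\lambda(\bar x^{(q)}-\bar w)=qL(x,w)$ for $x\in\Fix(g)\setminus\{w\}$.

The next lemma is due to Le Calvez \cite[Section 4]{LC16}. We recall the argument in our conventions.

\begin{lemma}\label{L:monotone}
\begin{itemize}
\item[i)] Let $v$ be the difference of two distinct solutions of \eqref{E:flow}, and let $s_0\in\R$. For $s\neq s_0$ close to $s_0$, the vector $v(s)$ is regular, and $\lambda(v(s))$ equals $\lambda^+(v(s_0))$ if $s<s_0$ and $\lambda^-(v(s_0))$ if $s>s_0$. These two values differ if $v(s_0)$ is not regular.
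\item[ii)] The space $E$ is the orthogonal sum of eigenspaces $E_k$ of $\Delta$, $|k|\le m/2$, with eigenvalues $-2\sin(\pi k/m)$. The space $E_0$ consists of the constant sequences, and $q$-fold repetition sends $E_k$ into the eigenspace of index $qk$. One has $\lambda^+\le k$ on $E_{\le k}\setminus\{0\}$ and $\lambda^-\ge k$ on $E_{\ge k}\setminus\{0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $v=(\xi_i,\eta_i)$, put $c_{2i}=(-1)^i\xi_i$ and $c_{2i+1}=(-1)^{i+1}\eta_i$. The vector $v$ is regular if and only if $c_j=0$ implies $c_{j-1}c_{j+1}<0$. Counting crossings with the vertical axis shows that the cyclic sequence $(c_j)$ then has $m+2\lambda(v)$ sign changes. The difference of two solutions satisfies
\[\dot c_j=\alpha_jc_{j+1}+\alpha'_jc_{j-1}+\beta_jc_j,\]
with continuous coefficients and $\alpha_j,\alpha'_j>0$.

Take $s_0=0$, and let $d(j)$ be the distance from $j$ to the nearest index at which $c(0)$ is nonzero. Successive integrations give $c_j(s)=a_js^{d(j)}+o(s^{d(j)})$, where $a_j$ has the sign of that nearest entry. The only exception is the middle index of a block of zeros bounded by opposite signs. Its two neighbors have opposite signs for small $s\ne0$, so it does not affect regularity or the count. Thus each block has the least possible number of sign changes for $s>0$, and the greatest possible number for $s<0$. These numbers agree only for a single zero between opposite signs. This proves i).

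In these coordinates $(\Delta c)_j=c_{j+1}+c_{j-1}$. The space $E_k$ is spanned by the sequences $c_j=\cos(\pi j(\frac12+\frac km)+\varphi)$. By i) for the linear flow, its nonzero vectors are regular, and they have $m+2k$ sign changes. If $v\in E_{\le k}\setminus\{0\}$, the direction of $e^{s\Delta}v$ converges, as $s\to-\infty$, to a direction in some $E_l$ with $l\le k$. So $\lambda^+(v)\le k$ by i). The other inequality is symmetric.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:smooth}]
\emph{Step 1: the boundary conditions.} Choose $a\in E_1$ and $b\in E_{-1}$ of large norm. For $T>0$, let $\mathcal M_T$ be the set of solutions of \eqref{E:flow} with
\[u(0)\in a+E_{\le0},\qquad u(T)\in b+E_{\ge0}.\]
It is invariant under $\Z^2$.

Let $w\in W$ have period $q$. The vector $u^{(q)}(0)$ lies in the sum of the eigenspaces of index $\le q$, and has norm at least $\|a\|$. The function $\lambda^+$ is upper semicontinuous and invariant under scaling. By Lemma \ref{L:monotone} ii) and compactness of the unit sphere, $\lambda^+(u^{(q)}(0)-\bar w)\le q$ if $\|a\|$ is large enough. In the same way, $\lambda^-(u^{(q)}(T)-\bar w)\ge-q$ if $\|b\|$ is large enough. We fix $a,b$, independently of $T$, so that this holds for all $w\in W$, and so that $\bar z\notin a+E_{\le0}$ for all $z\in Z$. By Lemma \ref{L:monotone} i),
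\begin{equation}\label{E:bound}
|\lambda(u^{(q)}(s)-\bar w)|\le q
\end{equation}
for all $u\in\mathcal M_T$, $w\in W$ and $s\in[0,T]$ for which this vector is regular.

\smallskip
\emph{Step 2: $\mathcal M_T$ is a plane of unlinked loops.} The difference $v$ of two distinct elements of $\mathcal M_T$ satisfies $\lambda^+(v(0))\le0\le\lambda^-(v(T))$. So $v(s)$ is regular for all $s\in[0,T]$.

Fix $s\in[0,T]$. Let $\Pi_{>0}$ and $\Pi_{<0}$ be the orthogonal projections onto $E_{>0}$ and $E_{<0}$. Consider the map
\[\Psi:E\to E_{>0}\times E_{<0}\times\R^2,\qquad u(0)\mapsto\bigl(\Pi_{>0}u(0),\ \Pi_{<0}u(T),\ \gamma_{u(s)}(0)\bigr).\]
The regularity just proved holds for any $a$ and $b$, so $\Psi$ is injective. For the same reason, the linear map $\Psi_0$ defined by the flow of $\Delta$ is injective, and hence invertible. The difference $\Psi-\Psi_0$ is bounded. So $\Psi$ is proper, and it is surjective by Brouwer's fixed point theorem. Thus $\Psi$ is a homeomorphism.

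For $y\in\R^2$, let $u_y\in\mathcal M_T$ be the solution with $\gamma_{u_y(s)}(0)=y$. The maps $\psi_t(y)=\gamma_{u_y(s)}(t)$ are continuous and injective, and commute with $\Z^2$. So they induce homeomorphisms of the torus. Since $\psi_0=\psi_1=\mathrm{Id}$ on $\R^2$, these form a contractible loop. Consequently, for finitely many $u\in\mathcal M_T$ that are distinct modulo $\Z^2$, the loops $\gamma_{u(s)}$ form a contractible braid in the torus.

\smallskip
\emph{Step 3: solutions linked with $Z$.} Let $n=\#Z$ and $T=(n+1)\tau$. For $z\in Z$ and $1\le j\le n$, Step 2 gives $u^{z,j}\in\mathcal M_T$ whose loop at time $j\tau$ starts at $z$. The difference $u^{z,j}-\bar z$ is nonzero and is not regular at that time, so $\lambda$ drops strictly there. Hence, at regular times, at least one of the following holds:
\[(+)\quad\lambda(u^{z,j}-\bar z)\ge1\text{ on }[0,j\tau),\qquad\qquad(-)\quad\lambda(u^{z,j}-\bar z)\le-1\text{ on }(j\tau,T].\]
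Let $j(z)$ be the largest $j$ for which $(+)$ holds, or $0$ if there is none. Choose $k\in\{0,\dots,n\}$ different from all the $j(z)$. Put $u^z=u^{z,j(z)}$ if $k<j(z)$, and $u^z=u^{z,k}$ if $k>j(z)$. On the interval $H=(k\tau,(k+1)\tau)$, except at finitely many times,
\begin{equation}\label{E:linked}
\lambda(u^z(s)-\bar z)\ne0\quad\text{for all }z\in Z.
\end{equation}

\smallskip
\emph{Step 4: passing to the limit.} The eigenvalues of $\Delta$ are negative on $E_{>0}$ and positive on $E_{<0}$, and the nonlinear part of \eqref{E:flow} is bounded. Integrating forward from $0$ and backward from $T$, we see that $\Pi_{>0}u(s)$ and $\Pi_{<0}u(s)$ are bounded independently of $T$, of $u\in\mathcal M_T$ and of $s\in[0,T]$. By \eqref{E:linked}, the loop of $u^z(s)-\bar z$ surrounds $0$, so its constant component is bounded on $H$ as well. Thus the sets $u^z(H)$ lie in a compact set independent of $T$. Since $\frac{d}{ds}\Phi(u)=-\|\nabla\Phi(u)\|^2$, we get
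\[\int_H\sum_{z\in Z}\|\nabla\Phi(u^z(s))\|^2\,ds\le\kappa,\]
with $\kappa$ independent of $T$.

Choose $s\in H$ at which \eqref{E:linked} holds and the integrand is at most $\kappa/\tau$. Let $\tau\to\infty$. Along a subsequence, each $u^z(s)$ converges to a zero $\bar x_z$ of $\nabla\Phi$, with $x_z\in\Fix(g)$. The difference of two distinct constant solutions is regular, and $\lambda$ is locally constant on regular vectors. So \eqref{E:linked} gives $x_z\in K_z$, and \eqref{E:bound} gives $|L(x_z,w)|\le1$ for $w\in W\setminus\{x_z\}$.

Finally, keep one index $z$ for each point of the set $\{\pi(x_z)\}$. The trajectories of these distinct points are uniform limits of the projected loops $\gamma_{u^z(s)}$, which form contractible braids by Step 2. So this set is $I$-trivial.
\end{proof}

\end{document}
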